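\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pn}{\mathbb P_n}

\title{On adaptive inference with arbitrary estimators and arbitrary priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Honest confidence sets that adapt to a wide range of smoothness exist only if some functions are excluded. The constructions known to work on the remaining functions rely on the form of a particular estimator or prior. It is shown that the convergence rate alone suffices. If \emph{any} density estimator is rate-adaptive in supremum norm over a scale of H\"older balls, then a constant multiple of the distance between its values on two halves of the sample is the half-width of an adaptive band. This band is honest outside a set of densities that has probability at most $\exp(-n^c)$ under the uniform wavelet measure on each ball. If the posterior of \emph{any} prior contracts at the minimax rate in supremum, $L^p$ or Hellinger distance, then its credible balls of level $1-\alpha$, inflated by a constant, have coverage at least $1-C\alpha^{c}-o(1)$ outside such a set. Logarithmic losses in the rate cost logarithmic factors in the diameter, provided $\alpha$ tends to zero suitably. The dependence on $\alpha$ is optimal in Hellinger distance. The results extend to Gaussian regression.
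\end{abstract}

\section{Introduction}

Convergence rates are known for a great many adaptive nonparametric procedures, and for posterior distributions there is a general method to obtain them \cite{GGV}. Much less is known about whether the same procedures can report their own error. They cannot do so at every function \cite{Low,RV}. Following Picard and Tribouley \cite{PT}, Gin\'e and Nickl \cite{GN} and Hoffmann and Nickl \cite{HN} showed that specially designed confidence bands do so at all but a negligible set of functions. The authors of \cite{HN} asked whether practical, data-driven estimators can be used in this way. Positive answers have since been obtained for several estimators and priors, each by an analysis of its particular structure.

The purpose of this article is to show that no structure is needed. A procedure that converges at the optimal rate must, at almost every function, fluctuate by an amount comparable to its error. These fluctuations can be observed, by refitting an estimator or by looking at the spread of a posterior, and they calibrate a confidence set.

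Let $X=(X_1,\dots,X_n)$ be an i.i.d.\ sample from a density $f$ on $[0,1]$. Fix $0<s_0<s_1$, $B\ge1$ and a boundary-corrected Daubechies basis $\{\phi_k,\psi_{lk}\}$ of regularity greater than $s_1$ \cite{CDV}. For $s\in[s_0,s_1]$ consider the H\"older ball
\[
\Sigma(s)=\Bigl\{f\ge\tfrac12:\ \int f=1,\ |\langle f,\phi_k\rangle|\le B,\ |\langle f,\psi_{lk}\rangle|\le B2^{-l(s+1/2)}\text{ for all }l,k\Bigr\}.
\]
The loss $d$ is an $L^p$-distance, $2\le p\le\infty$, or the Hellinger distance $h(f,g)=\|\sqrt f-\sqrt g\|_2$. In the last case estimators are required to be densities. The minimax rate is
\[
r_n(s)=(\log n/n)^{s/(2s+1)}\ \text{ if }p=\infty,\qquad r_n(s)=n^{-s/(2s+1)}\ \text{ otherwise.}
\]
A confidence set is \emph{honest} over $\mathcal P_n$ if its coverage is controlled uniformly over $\mathcal P_n$. It is \emph{adaptive} if its diameter is of order $r_n(s)$ on each $\Sigma(s)$. By Low's theorem \cite{Low}, no adaptive band is honest over all of $\Sigma(s_0)$.

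We measure the set of excluded densities as in Section 2.4 of \cite{HN}. Let $\Lambda_s$ be the law of
\begin{equation}\label{series}
1+B\sum_{l\ge J}\sum_k2^{-l(s+1/2)}u_{lk}\psi_{lk},\qquad u_{lk}\text{ i.i.d.\ uniform on }[-1,1],
\end{equation}
where $J$ is fixed so large that this function takes values in $[1/2,3/2]$ for all $u_{lk}\in[-1,1]$ and $s\ge s_0$. Thus $\Lambda_s$ is a uniform measure on $\Sigma(s)$. It serves only to measure exceptional sets and is not used by any procedure below.

Let $\hat f_n$ be an arbitrary, possibly randomized, estimator. Let $\hat f_n'$ be the same estimator computed independently from a second sample of size $n$, so that the two samples are the halves of one data set. Define
\begin{equation}\label{split}
C_n=\bigl\{g:\ d(g,\hat f_n)\le L\,d(\hat f_n,\hat f_n')\bigr\}.
\end{equation}
For $p=\infty$ this is the band $\hat f_n\pm L\|\hat f_n-\hat f_n'\|_\infty$.

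\begin{theorem}\label{est}
There are positive constants $c,C,n_0$, depending only on $s_0,s_1,B,J$ and the wavelet basis, with the following property. Let
\begin{equation}\label{range}
n\ge n_0,\qquad s\in[s_0,s_1],\qquad 1\le K\le n^c,\qquad T=K^{2+1/s},\qquad L\ge CT.
\end{equation}
Then for every estimator, and all $f$ outside a set of $\Lambda_s$-measure at most $e^{-n^c}$,
\[
{\Pr}_f\bigl(d(\hat f_n,f)\le Kr_n(s),\ f\notin C_n\bigr)\le e^{-n^c}.
\]
\end{theorem}

In words, at a typical density the set $C_n$ covers whenever the estimator attains its rate. This gives adaptive bands in the sense of \cite{HN}, with no logarithmic penalty.

\begin{corollary}\label{bands}
Suppose that $\sup_{f\in\Sigma(s)}E_f\,d(\hat f_n,f)\le K_0r_n(s)$ for all $s\in[s_0,s_1]$, and let $0<\beta<1$. There are a constant $L$ and sets $\mathcal P_n$ such that, for $n$ large and every $s\in[s_0,s_1]$,
\[
\Lambda_s(\mathcal P_n)\ge1-e^{-n^c},\qquad
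\inf_{f\in\mathcal P_n}{\Pr}_f(f\in C_n)\ge1-\beta,\qquad
\sup_{f\in\Sigma(s)}E_f\operatorname{diam}C_n\le4LK_0r_n(s).
\]
\end{corollary}

A Bayesian reads the uncertainty from a single posterior, without refitting. Let $\Pi$ be any prior on densities, possibly depending on $n$, for which the denominator in Bayes' formula is almost surely positive. Let $\bar f_n$ be any estimator. Let $R_\alpha$ be the smallest radius of a closed $d$-ball around $\bar f_n$ with posterior mass at least $1-\alpha$, where $0<\alpha<1$. As in \cite{SVZ,RS}, consider the inflated credible ball
\begin{equation}\label{cred}
C_n^\Pi=\bigl\{g:\ d(g,\bar f_n)\le LR_\alpha\bigr\}.
\end{equation}
Our main result says that contraction implies coverage.

\begin{theorem}\label{post}
The constants in Theorem \ref{est} can be chosen so that the following also holds under \eqref{range}. For every prior, every centre $\bar f_n$, every $\alpha$, and all $f$ outside a set of $\Lambda_s$-measure at most $e^{-n^c}$,
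\[
{\Pr}_f\Bigl(\Pi\bigl(g:d(g,f)\le Kr_n(s)\mid X\bigr)\ge\tfrac12,\ f\notin C_n^\Pi\Bigr)\le C\alpha^{c/T}+e^{-n^c}.
\]
\end{theorem}

Call the centre \emph{admissible} if it makes $R_\alpha$ at most twice its smallest possible value. Suppose the posterior contracts at rate $Kr_n(s)$, with $K$ fixed, uniformly over the classes $\Sigma(s)$. For an admissible centre and fixed $\alpha$ we then have $R_\alpha\le2Kr_n(s)$ with probability tending to one. So for a large constant $L$ and a small constant $\alpha$, the credible ball or band is adaptive, and it is honest at any prescribed level outside an exponentially small set. Most published contraction rates contain an extra logarithmic factor, and for them we obtain the following.

\begin{corollary}\label{ggv}
Let $t\ge0$ and $q>t(2+1/s_0)$. In \eqref{cred} take an admissible centre, $L=(\log n)^q$ and $\alpha=e^{-L}$. For each $s\in[s_0,s_1]$ and $\Lambda_s$-almost every $f$ the following holds. If for some $b>0$
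\begin{equation}\label{contr}
{\Pr}_f\Bigl(\Pi\bigl(g:d(g,f)>(\log n)^tr_n(s)\mid X\bigr)\le e^{-n^b}\Bigr)\to1,
\end{equation}
then
\[
{\Pr}_f\bigl(f\in C_n^\Pi,\ \operatorname{diam}C_n^\Pi\le4(\log n)^{q+t}r_n(s)\bigr)\to1.
\]
\end{corollary}

The testing method of Ghosal, Ghosh and van der Vaart \cite{GGV} gives its conclusion in the exponential form \eqref{contr}. A near-minimax rate over H\"older classes proved by that method therefore yields a coverage theorem with no further work. Examples, for noninteger $s$, are the rates for randomly rescaled Gaussian processes \cite{VZ} and for mixtures of beta densities \cite{Rou}.

Three questions about these statements deserve an answer.
\begin{enumerate}
\item[(i)] Can one always use a conventional credibility level such as $95\%$?
\item[(ii)] Is the phenomenon specific to H\"older densities on $[0,1]$?
\item[(iii)] How do the results compare with those for particular procedures?
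\end{enumerate}

The answer to (i) is no. Theorem \ref{sharp} below shows that the term $\alpha^{c/T}$ is optimal in Hellinger distance, up to the value of $c$. In particular there are priors that are minimax up to a logarithm and whose $95\%$ credible balls have vanishing coverage under any inflation. The $95\%$ level can be used, at a logarithmic price, for hierarchical and empirical Bayes procedures built from log-concave posteriors (Corollary \ref{logc}).

Concerning (ii), both theorems follow from a finite-sample result, Theorem \ref{cube}, about the cubes of densities that appear in Assouad's lower bound. The sample space and the centre of the cube are arbitrary there. The same result holds in Gaussian regression with arbitrary design (Proposition \ref{reg}).

Concerning (iii), adaptive bands based on kernel or wavelet estimators are constructed in \cite{GN,HN,Bull,CCK,Arm}. Coverage of adaptive credible sets was proved for Gaussian priors by Szab\'o, van der Vaart and van Zanten \cite{SVZ}, and for Gaussian and spike-and-slab priors by Ray \cite{Ray}, among others. The closest predecessor of Theorem \ref{post} is due to Rousseau and Szab\'o \cite{RS}, who note the absence of a general approach and develop one for sieve priors. They need upper bounds on the prior mass of small balls, whereas Theorem \ref{post} places no condition on the prior. These works give more precise information in their own settings. Their exceptional sets are explicit, and the Bayesian ones allow any fixed credibility level. Our exceptional sets depend on the procedure, and we have not optimized the constants or the power of $K$ in $L$. Some inflation is needed in general \cite{RS}. If $K$ and $B$ are fixed but unknown, any sequence $L\to\infty$ will do.

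The proofs have two steps. First, an accurate procedure overfits: a centred function built from its error has a positive mean over the sample. Second, a procedure whose output is concentrated cannot overfit. The first step is a version of the fingerprinting method \cite{Tar,DSSUV,CWZ}, which has also been applied to exactly replicable algorithms \cite{Bun}. It rests on the integration by parts behind the van Trees inequality \cite{GL}. The second step is in the spirit of the link between stability and generalization \cite{BE}, and of Watanabe's relation between overfitting and posterior variance \cite{Wat}. Derumigny and Schmidt-Hieber \cite{DS} give lower bounds on the variance of estimators with small bias. For coverage a bound on the variance is not enough, since the spread must be large with high probability at individual functions. The main new ingredients are exponential weights, which produce the exact supremum-norm rate, and the exchangeability argument of Section \ref{secpost}, which handles an arbitrary posterior.

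\section{Proof of Theorems \ref{est} and \ref{post} and further results}

As usual, $(f,x)\mapsto f(x)$ and the distances between random functions are assumed to be measurable.

\begin{definition}
Let $(\mathcal X,\mu)$ be a probability space, $D\in\mathbb N$, $0<\kappa\le1/4$ and $A\ge1$. A \emph{$(D,\kappa,A)$-cube} is a family of $\mu$-densities
\[
f_u=1+\kappa\sum_{k=1}^Du_k\chi_k,\qquad u\in[-1,1]^D,
\]
where, for some disjoint sets $I_1,\dots,I_D$,
\[
|\chi_k|\le1_{I_k},\qquad\int\chi_k\,d\mu=0,\qquad\mu(I_k)\le\frac1D,\qquad\int|\chi_k|\,d\mu\ge\frac1{AD}.
\]
\end{definition}

Note that $3/4\le f_u\le5/4$. We equip $[-1,1]^D$ with the uniform probability measure, and write $P_ug=\int gf_u\,d\mu$ and $\Pn g=n^{-1}\sum_ig(X_i)$. We treat two cases together, each with a distance $d_*$ and a number $a$.
\begin{enumerate}
\item[(U)] In the \emph{uniform case}, $d_*$ is the supremum distance and $a\ge5$.
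\item[(I)] In the \emph{integrated case}, $a=1$. For estimators $d_*$ is the $L^1(\mu)$-distance, and for posteriors it is
\[
\varrho(f,f')=\bigl\|\sqrt{1+f}-\sqrt{1+f'}\bigr\|_{L^2(\mu)}.
\]
\end{enumerate}
Put
\[
\tau=\frac{n\kappa^2}D,\qquad N=\min(D,1/\kappa),\qquad\eps=\frac\kappa{60A}.
\]

\begin{theorem}\label{cube}
There are $c,C>0$, depending only on $A$, with the following property. Suppose that
\begin{equation}\label{cond}
N\ge C,\qquad a\le\tau,\qquad\tau e^a\le N^{1/10},
\end{equation}
and let $\delta=c\eps a/\tau$. For any estimator and any prior, each of the following bounds holds for all $u$ outside a set of measure at most $\exp(-N^{1/3})$.
\begin{enumerate}
\item[(a)] $\displaystyle{\Pr}_u\bigl(d_*(\hat f_n,f_u)\le\eps,\ d_*(\hat f_n,\hat f_n')\le\delta\bigr)\le\exp(-N^{1/3})$.
\item[(b)] For every $0<\alpha<1$ and every data-dependent set $V$ of $d_*$-diameter at most $\delta$,
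\[
{\Pr}_u\Bigl(\Pi\bigl(f:d_*(f,f_u)\le\eps\mid X\bigr)\ge\tfrac12,\ \Pi(V\mid X)\ge1-\alpha\Bigr)\le C\alpha^{ca/\tau}+\exp(-N^{1/3}).
\]
\end{enumerate}
\end{theorem}

We first deduce the main theorems. Theorem \ref{cube} is proved in Sections \ref{secfit}--\ref{secpost}.

\subsection{Proof of Theorems \ref{est} and \ref{post}}\label{secred}

At a large level $j$ choose $D\simeq2^j$ interior wavelets $\psi_{jk}=2^{j/2}\psi(2^j\cdot-k)$ with disjoint supports $I_k$ of length at most $2/(3D)$. Condition on all the other coefficients in \eqref{series}. Let $f_\circ$ be the series with the $D$ chosen coefficients set to zero, so that $1/2\le f_\circ\le3/2$. Put
\[
d\mu=f_\circ\,dx,\qquad\kappa=2B\|\psi\|_\infty2^{-js},\qquad\chi_k=\frac{B2^{-j(s+1/2)}\psi_{jk}}{\kappa f_\circ}.
\]
Then $\int|\chi_k|\,d\mu=2^{-j}\|\psi\|_1/(2\|\psi\|_\infty)$. After division by $f_\circ$, the conditional law of \eqref{series} is therefore uniform on a $(D,\kappa,A)$-cube, with $A$ depending only on $\psi$. We use case (U) if $p=\infty$ and case (I) otherwise. In all cases
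\begin{equation}\label{dom}
d_*(g/f_\circ,g'/f_\circ)\le2d(g,g').
\end{equation}
This is clear in case (U). In case (I) it follows from $\|g-g'\|_1\le2d(g,g')$ and
\[
\bigl\|\sqrt{f_\circ+g}-\sqrt{f_\circ+g'}\bigr\|_2\le\min\bigl(h(g,g'),\|g-g'\|_2\bigr).
\]

Let $j$ be the largest level with $\kappa\ge C_0Kr_n(s)$, where $C_0\ge120A$ is a large constant. Then $\eps\ge2Kr_n(s)$. Uniformly in $s$ we have $\kappa\simeq Kr_n(s)$, $D\simeq\kappa^{-1/s}$ and $\tau\simeq n\kappa^{2+1/s}$. For $C_0$ large this gives
\[
1\le\tau\simeq T\ \text{ in case (I)},\qquad\log n\le\tau\simeq T\log n\ \text{ in case (U)}.
\]
There is $c_1\in(0,1)$ such that $N\ge n^{c_1}$ and $\tau\le n^{c_1/20}$ whenever $K\le n^c$, $c$ is small and $n$ is large. In case (U) take $a=(c_1/20)\log n$. Then \eqref{cond} holds and $\tau/a\simeq T$ in both cases. In particular $\delta\ge c'\eps/T$ for a constant $c'>0$.

On the event in Theorem \ref{est} we have $d(\hat f_n,f)\le\eps/2$ and $d(\hat f_n,\hat f_n')<\eps/(2L)$. By \eqref{dom}, this event is contained in that of Theorem \ref{cube}(a) once $L\ge CT$.

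In Theorem \ref{post} we may assume $\alpha<1/2$, since otherwise the bound is trivial for $C$ large. On the event considered, the ball of radius $Kr_n(s)$ around $f$ meets the ball of radius $R_\alpha$ around $\bar f_n$. Hence
\[
LR_\alpha<d(\bar f_n,f)\le R_\alpha+\eps/2.
\]
The densities in the second ball thus form a set of $d_*$-diameter at most $4R_\alpha\le2\eps/(L-1)\le\delta$, and Theorem \ref{cube}(b) applies. Integrating over the coefficients on which we conditioned proves both theorems. \qed

\subsection{Accurate procedures overfit}\label{secfit}

Until the end of Section \ref{secpost}, constants depend only on $A$, and $N$ is large. For a function $f$ let $v_k(f)$ be the point of $[-1,1]$ closest to
\[
\frac{\int(f-1)\operatorname{sgn}(\chi_k)\,d\mu}{\kappa\int|\chi_k|\,d\mu}.
\]
Then $v(f_u)=u$ and $|v_k(f)-v_k(f')|\le(AD/\kappa)\int_{I_k}|f-f'|\,d\mu$. For $v\in\mathbb R^D$ let $\|v\|=\max_k|v_k|$ in case (U) and $\|v\|=D^{-1}\sum_k|v_k|$ in case (I). For densities, the Cauchy--Schwarz inequality gives $\|f-f'\|_{L^1(\mu)}\le3\varrho(f,f')$. So in all cases
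\begin{equation}\label{lip}
\|v(f)-v(f')\|\le\frac{3A}\kappa\,d_*(f,f').
\end{equation}
Call $v\in[-1,1]^D$ \emph{accurate} for $u$ if $\|v-u\|\le1/20$. By \eqref{lip}, $v(f)$ is accurate whenever $d_*(f,f_u)\le\eps$.

In the next two lemmas $u$ is uniform, $X$ is a sample from $f_u$, and $v\in[-1,1]^D$ is drawn from a Markov kernel that depends on $X$ only.

\begin{lemma}\label{flow}
For each $v$ let $b_1,\dots,b_D$ be $C^1$ functions on $[-1,1]$ that depend measurably on $v$, vanish at $\pm1$, and satisfy $|b_k|,|b_k'|\le1$. Put $\xi=-\kappa\sum_kb_k(u_k)\chi_k/f_u$. Then for $0<x\le D$,
\[
\Pr\Bigl(n\Pn\xi\le\sum_kb_k'(u_k)-x\Bigr)\le\exp\Bigl(-\frac{x^2}{4D(1+4\tau)}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $0<t\le1/2$ and $\tilde u_k=u_k+tb_k(u_k)$. For fixed $v$, the map $u\mapsto\tilde u$ is a diffeomorphism of $[-1,1]^D$, and $f_{\tilde u}/f_u=1-t\xi$. Given $(X,v)$, the density of $u$ is proportional to $\prod_if_u(X_i)$. A change of variables gives
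\[
E\prod_{i=1}^n\bigl(1-t\xi(X_i)\bigr)\prod_{k=1}^D\bigl(1+tb_k'(u_k)\bigr)=1.
\]
We have $|\xi|\le2\kappa$, and $\log(1+z)\ge z-z^2$ for $|z|\le1/2$. Hence
\[
E\exp\Bigl(t\sum_kb_k'(u_k)-tn\Pn\xi\Bigr)\le e^{t^2D(1+4\tau)}.
\]
Apply Markov's inequality with $t=x/(2D(1+4\tau))$.
\end{proof}

Define $\zeta_k=-(1-u_k^2)D\chi_k/f_u$. These functions satisfy
\begin{equation}\label{zeta}
P_u\zeta_k=0,\qquad P_u|\zeta_k|\le1,\qquad|\zeta_k|\le2D\,1_{I_k},\qquad P_u\zeta_k^2\le2D.
\end{equation}
The function that detects overfitting is
\begin{align*}
g_{u,v}&=\frac1{5D}\sum_k(u_k-v_k)\zeta_k&&\text{in case (I)},\\
g_{u,v}&=\sum_kp_k(v)\zeta_k,\qquad p_k(v)=\frac{e^{a(u_k-v_k)-4a|v_k|}}{\sum_le^{a(u_l-v_l)-4a|v_l|}},&&\text{in case (U)}.
\end{align*}
In case (U), the factor $e^{a(u_k-v_k)}$ gains the logarithm in the supremum-norm rate. The factor $e^{-4a|v_k|}$ keeps the weight away from the faces of the cube. Set
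\begin{equation}\label{gamma}
\gamma=\frac{aD}{25n\kappa}=\frac{12A}5\cdot\frac{\eps a}\tau,\qquad
G=1\ \text{ in case (I)},\qquad G=32e^a\ \text{ in case (U)}.
\end{equation}
Thus $\delta/\gamma$ is as small as we wish if $c$ is small. Call $u$ \emph{regular} if $\sum_k(1-u_k^2)\ge D/2$ and at least $D/16$ of its coordinates lie in $[-1/8,1/8]$.

\begin{lemma}\label{fit}
If $u$ is regular and $v$ is accurate for $u$, then
\begin{equation}\label{gprop}
P_ug_{u,v}=0,\qquad P_u|g_{u,v}|\le1,\qquad|g_{u,v}|\le G.
\end{equation}
Moreover,
\[
\Pr(u\text{ is not regular})+\Pr\bigl(u\text{ is regular},\ v\text{ is accurate},\ \Pn g_{u,v}<\gamma\bigr)\le\exp(-3N^{1/3}).
\]
\end{lemma}

\begin{proof}
By Hoeffding's inequality, the first probability is at most $2e^{-D/128}$. We apply Lemma \ref{flow} with $x=De^{-3a}/16$. By \eqref{cond}, the event in that lemma has probability at most
\[
\exp\bigl(-De^{-6a}/(5120\tau)\bigr)\le\exp(-N^{2/5}/5120).
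\]
It remains to choose the $b_k$ so that, for regular $u$ and accurate $v$, we have $\Pn g_{u,v}\ge\gamma$ outside this event, and to check \eqref{gprop}.

\emph{Case} (I). Here \eqref{gprop} follows from \eqref{zeta}. Take $b_k(z)=(1-z^2)(z-v_k)/5$. Then $\xi=\kappa g_{u,v}$ and
\[
\sum_kb_k'(u_k)\ge\frac15\sum_k\bigl(1-u_k^2-2|u_k-v_k|\bigr)\ge\frac{2D}{25}.
\]
Since $x\le D/25$, we get $n\kappa\Pn g_{u,v}\ge D/25$, as required.

\emph{Case} (U). Take $b_k(z)=(1-z^2)W_k(z)$, where
\[
W_k(z)=\exp\bigl(a(z-v_k)-4a|v_k|-2a\bigr)\le e^{-a}.
\]
Then $b_k'(z)=(a(1-z^2)-2z)W_k(z)$, so $|b_k'|\le(a+2)e^{-a}\le1$. With $W=\sum_kW_k(u_k)$ we have $p_k(v)=W_k(u_k)/W$ and $\xi=(\kappa W/D)g_{u,v}$.

For accurate $v$, the number $u_k-v_k-4|v_k|$ is always at most $1/20$. It is at most $-7/4$ if $|u_k|>1/2$, and at least $-3/4$ if $|u_k|\le1/8$. For regular $u$ it follows that
\[
W\ge\frac D{16}e^{-11a/4}\ge x,\qquad\max_kp_k(v)\le\frac{16e^a}D,\qquad\sum_{|u_k|>1/2}p_k(v)\le16e^{-a}\le\frac18.
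\]
The second bound and \eqref{zeta} give \eqref{gprop}. The first and third give, since $a\ge5$,
\[
\sum_kb_k'(u_k)-x\ge W\Bigl(\frac78\Bigl(\frac{3a}4-1\Bigr)-\frac28-1\Bigr)\ge\frac{aW}8.
\]
Hence $\Pn g_{u,v}\ge aD/(8n\kappa)\ge\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{cube}(a)}\label{secest}

Let $v=v(\hat f_n)$, $v'=v(\hat f_n')$ and $\eta=3A\delta/\kappa$. On the event in (a), $v$ is accurate and $\|v-v'\|\le\eta$. So outside the events in Lemma \ref{fit},
\[
S:=\sup\bigl\{\Pn g_{u,w}:\ w\text{ accurate for }u,\ \|w-v'\|\le\eta\bigr\}\ge\gamma.
\]
Condition on a regular $u$ and on $v'$. Then $X$ is still an i.i.d.\ sample from $f_u$, and the supremum runs over a fixed set, which we may assume to be nonempty. We claim that $ES\le\gamma/2$ if $c$ is small.

In case (I) we have $E\Pn g_{u,v'}=0$ and $\sum_k(w_k-v_k')^2\le2\eta D$. By the Cauchy--Schwarz inequality, \eqref{zeta} and \eqref{gamma},
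\[
ES\le\frac{\sqrt{2\eta D}}{5D}\Bigl(\sum_kE(\Pn\zeta_k)^2\Bigr)^{1/2}\le\frac25\sqrt{\frac{\eta D}n}\le4\sqrt{A\delta\gamma}.
\]

In case (U) we have $p_k(w)\le e^{10a\eta}p_k(v')$. Let $t=n\gamma/(8D)=a/(200\kappa)$. Jensen's inequality gives
\[
e^{tS}\le e^{10a\eta}\sum_kp_k(v')e^{t\Pn\zeta_k}.
\]
Since $|t\zeta_k/n|\le\gamma/4\le1$ and $e^z\le1+z+z^2$ for $|z|\le1$, we have $Ee^{t\Pn\zeta_k}\le e^{2t^2D/n}$. Therefore
\[
ES\le\frac{10a\eta}t+\frac{2tD}n=6000A\delta+\frac\gamma4.
\]
This proves the claim in both cases.

By \eqref{gprop}, changing one observation changes $S$ by at most $2G/n$. McDiarmid's inequality gives
\[
\Pr(S\ge\gamma\mid u,v')\le\exp\Bigl(-\frac{n\gamma^2}{8G^2}\Bigr)=\exp\Bigl(-\frac{a^2D}{5000\tau G^2}\Bigr)\le\exp(-c'N^{4/5}).
\]
Together with Lemma \ref{fit}, this shows that the probability in (a) has average over $u$ at most $\exp(-2N^{1/3})$. Markov's inequality completes the proof. \qed

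\subsection{Proof of Theorem \ref{cube}(b)}\label{secpost}

The idea is to append a short block of observations on which $g_{u,v(f)}$ has a negative mean. A highly concentrated posterior barely reacts to the block. But a draw $f$ from the new posterior overfits all observations alike, so such a block must be unlikely.

Put $\ell=\log(1/\alpha)$. We may assume $\alpha\le1/16$, since otherwise the bound is trivial. It also suffices to treat $\ell\le N^{1/2}$, provided we obtain the bound with $\frac12\exp(-N^{1/3})$ as its last term. Indeed, the event in (b) shrinks as $\alpha$ decreases, and at $\ell=N^{1/2}$ the first term is at most $C\exp(-cN^{2/5})$.

\emph{Step 1: fixing $u$.} Let $\mathcal B=\{f:d_*(f,f_u)\le\eps\}$ and $g_f=g_{u,v(f)}$. Apply Lemma \ref{fit} to $v=v(f)$, where $f$ is drawn from the posterior. By Markov's inequality, every $u$ outside a set of measure $\exp(-N^{1/3})$ is regular and satisfies
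\[
E_u\Pi(f\in\mathcal B:\Pn g_f<\gamma\mid X)\le\exp(-2N^{1/3}).
\]
Fix such a $u$. Up to an event of probability $8\exp(-2N^{1/3})$, the event in (b) is contained in
\[
\Omega=\Bigl\{\Pi(\mathcal B\mid X)\ge\tfrac12,\quad\Pi(V\mid X)\ge1-\alpha,\quad\Pi(f\in\mathcal B:\Pn g_f<\gamma\mid X)\le\tfrac18\Bigr\}.
\]
For a sample $x$ of any size, let $Q_x$ be the posterior for the prior restricted to $\mathcal B$. We set $Q_x=0$ if its normalizing constant vanishes. Let $\mathcal G=\{f\in V\cap\mathcal B:\Pn g_f\ge\gamma\}$. On $\Omega$ we have
\begin{equation}\label{good}
Q_X(V^c)\le2\alpha,\qquad Q_X(\mathcal G)\ge\tfrac12.
\end{equation}

\emph{Step 2: the law of the block.} Let $\theta=64\eps^2$ and $\lambda=4\theta/\gamma$. By \eqref{gamma}, $\lambda$ is a constant multiple of $\eps\tau/a$. Hence, by \eqref{cond},
\begin{equation}\label{lam}
\theta\le\eps\le C\lambda,\qquad\lambda G\le C\kappa\tau e^a\le1.
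\end{equation}
For $f\in\mathcal B$ let $H_f=\{x:f(x)<1/4\}$. This set is empty in case (U). In case (I) we have $\sqrt{1+f_u}-\sqrt{1+f}>1/5$ on $H_f$, so $\mu(H_f)\le25\eps^2$ and $P_u(H_f)\le\theta/2$. Define
\[
q_f=\frac{(1-\lambda g_f)1_{H_f^c}}{z_f},\qquad z_f=P_u\bigl[(1-\lambda g_f)1_{H_f^c}\bigr].
\]
Since $0\le1-\lambda g_f\le2$ and $P_ug_f=0$, we have $1-\theta\le z_f\le1$. So $q_ff_u$ is a density, and
\begin{equation}\label{q}
0\le q_f\le\frac{1-\lambda g_f}{1-\theta}\le4,\qquad|q_f-1|\le2(\lambda|g_f|+\theta)\ \text{ on }H_f^c.
\end{equation}
Let $\omega=q_ff_u/f$ on $H_f^c$ and $\omega=0$ on $H_f$. We claim that, for a constant $C_1$,
\begin{equation}\label{ratio}
\int\omega f'\,d\mu\le1+C_1\lambda\,d_*(f,f')\qquad\text{for all }f,f'\in\mathcal B.
\end{equation}
Since $\omega f$, $f$ and $f'$ are densities, the left-hand side equals $1+\int(\omega-1)(f'-f)\,d\mu$. By \eqref{q} we have $0\le\omega\le20$ and
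\[
|\omega-1|\le C\,\frac{\lambda|g_f|+\theta+|f-f_u|}{1+f}\qquad\text{on }H_f^c.
\]
In case (U) this gives $\int|\omega-1|\,d\mu\le C\lambda$, by \eqref{gprop} and \eqref{lam}, and \eqref{ratio} follows.

In case (I) we have $|g_f|\le1$ and $(f-f_u)^2/(1+f)\le7(\sqrt{1+f}-\sqrt{1+f_u})^2$. Using also $\mu(H_f)\le25\eps^2$, we get
\[
\int(\omega-1)^2(1+f)\,d\mu\le C\lambda^2.
\]
Write $f'-f=y^2+2y\sqrt{1+f}$ with $y=\sqrt{1+f'}-\sqrt{1+f}$. The Cauchy--Schwarz inequality gives
\[
\int(\omega-1)(f'-f)\,d\mu\le20\varrho(f,f')^2+C\lambda\varrho(f,f').
\]
As $\varrho(f,f')\le2\eps\le C\lambda$, this proves \eqref{ratio}.

\emph{Step 3: an upper bound by exchangeability.} Let $m=\lfloor\ell/(2C_1\lambda\eps)\rfloor$, and let $Y=(Y_1,\dots,Y_m)$ be further independent observations from $f_u$. Write $\mathbb P_{n+m}$ for the empirical measure of $(X,Y)$, and set
\[
\Phi=E_u\int1\{\mathbb P_{n+m}g_f\ge\gamma/2\}\prod_{i=1}^mq_f(Y_i)\;Q_{(X,Y)}(df).
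\]
The indicator and the measure $Q_{(X,Y)}$ are symmetric in the $n+m$ observations, and $q_f$ does not depend on the data. We may therefore replace the product by its average over all $m$-element subsets of the observations. By Maclaurin's inequality, this average is at most $(\mathbb P_{n+m}q_f)^m$. If $\mathbb P_{n+m}g_f\ge\gamma/2$, then \eqref{q} gives
\[
\mathbb P_{n+m}q_f\le\frac{1-2\theta}{1-\theta}\le1-\theta.
\]
Consequently
\begin{equation}\label{up}
\Phi\le e^{-m\theta}.
\end{equation}

\emph{Step 4: a lower bound by concentration.} Let $\tilde E_f$ denote expectation over $Y$ alone, when the $Y_i$ are i.i.d.\ with density $q_ff_u$. Under this law $f(Y_i)\ge1/4$. Put
\[
\Xi_f=\int\prod_{i=1}^m\frac{f'(Y_i)}{f(Y_i)}\,Q_X(df').
\]
By Bayes' formula, $Q_{(X,Y)}(df)=Q_X(df)/\Xi_f$ on the set where $\prod_iq_f(Y_i)>0$. Fubini's theorem gives
\begin{equation}\label{low}
\Phi\ge E_u\,1_\Omega\int_{\mathcal G}\tilde E_f\Bigl[\frac{1\{\mathbb P_{n+m}g_f\ge\gamma/2\}}{\Xi_f}\Bigr]Q_X(df).
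\end{equation}
Fix $X\in\Omega$ and $f\in\mathcal G$. Choose $c$ so small that $\delta\le\gamma/(8C_1)$, which means $C_1\lambda\delta\le\theta/2$. Split the integral defining $\Xi_f$ over $V$ and $V^c$. By \eqref{ratio}, \eqref{good} and the choice of $m$,
\begin{equation}\label{xi}
\tilde E_f\Xi_f\le e^{C_1m\lambda\delta}+2\alpha e^{2C_1m\lambda\eps}\le3e^{m\theta/2}.
\end{equation}

Next, \eqref{gprop}, \eqref{lam} and \eqref{q} give $|\tilde E_fg_f(Y_1)|\le G\,P_u|q_f-1|\le CG\lambda$ and $\tilde E_fg_f(Y_1)^2\le4G$. Also $m\lambda\le C\ell/\eps$ and $m\le C\ell/\eps^2$. Hence
\[
\tilde E_f\Bigl|\sum_{i=1}^mg_f(Y_i)\Bigr|\le CGm\lambda+2\sqrt{mG}\le\frac{CG\ell}\eps\le\frac{n\gamma}8.
\]
The last step holds because $G\ell\le32N^{3/5}$, while $n\gamma\eps=aD/(1500A)$. Likewise $m/n\le C\ell/(D\tau)\le1/2$. With probability at least $1/2$ the block sum is therefore at least $-n\gamma/4$. In that case $\mathbb P_{n+m}g_f\ge\gamma/2$, since $\Pn g_f\ge\gamma$.

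By the Cauchy--Schwarz inequality and \eqref{xi}, the inner expectation in \eqref{low} is at least $(1/2)^2/(3e^{m\theta/2})$. With \eqref{good} this yields
\[
\Phi\ge\frac1{24}\,e^{-m\theta/2}\,{\Pr}_u(\Omega).
\]
Comparing with \eqref{up}, we conclude that
\[
{\Pr}_u(\Omega)\le24e^{-m\theta/2}\le48\,\alpha^{\gamma/(16C_1\eps)}.
\]
Since $\gamma/\eps$ is a constant multiple of $a/\tau$, the proof is complete. \qed

\subsection{The role of the credibility level}

Theorem \ref{est} has an exponentially small error term, whereas Theorem \ref{post} only has a power of $\alpha$. The next result shows that this difference is real.

\begin{theorem}\label{sharp}
Let $d=h$ and $s\in[s_0,s_1]$. There are constants $c,C>0$ such that for all sequences $3\le T_n\le\sqrt n$ and $0<\alpha_n<1$ there are priors $\Pi_n$ with
\[
\sup_{f\in\Sigma(s)}E_f\Pi_n\bigl(g:h(g,f)>C(T_n/n)^{s/(2s+1)}\mid X\bigr)\to0,
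\]
for which the smallest credible ball of level $1-\alpha_n$, inflated by any factor, satisfies for $n$ large
\[
\int{\Pr}_f(f\notin C_n^{\Pi_n})\,d\Lambda_s(f)\ge\frac{T_n-2}{T_n-1}\,\alpha_n^{1/T_n}-e^{-n^c}.
\]
\end{theorem}

For these priors the number $T$ in \eqref{range} is a constant multiple of $T_n$, so the exponent in Theorem \ref{post} has the right order. With $T_n=\log n$ and $\alpha$ fixed, the average coverage tends to zero.

There are two remedies that do not require a small $\alpha$. One, valid for every prior, is to apply Theorem \ref{est} to a draw from each of two half-sample posteriors. The other is to use a prior for which the bulk of the posterior controls its tails.

\begin{corollary}\label{logc}
Assume \eqref{range}, and let $d$ be an $L^p$-distance. Let $\Pi_1,\dots,\Pi_M$, $M\le n^b$, be priors whose posteriors are log-concave. Let $Q$ be a mixture of these posteriors with arbitrary data-dependent weights. Define $C_n^Q$ as in \eqref{cred} with $\alpha=0.05$ and $L\ge C_bT^2\log n$, where $C_b$ is a large constant depending also on $b$. Then for all $f$ outside a set of $\Lambda_s$-measure at most $Me^{-n^c}$,
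\[
{\Pr}_f\Bigl(Q\bigl(g:d(g,f)\le Kr_n(s)\bigr)\ge0.9,\ f\notin C_n^Q\Bigr)\le C/n+Me^{-n^c}.
\]
\end{corollary}

This covers both hierarchical and empirical Bayes selection of a hyperparameter from a grid.

\subsection{Gaussian regression}

Suppose now that $Y_i=f(x_i)+e_i$, $i=1,\dots,n$, with fixed design points in an arbitrary set and independent standard normal $e_i$. Let $\mu$ be the empirical measure of the design. Define a cube by $f_u=f_\circ+\kappa\sum_ku_k\chi_k$, where $f_\circ$ is arbitrary and the condition $\int\chi_k\,d\mu=0$ is dropped.

\begin{proposition}\label{reg}
Theorem \ref{cube} holds in this model, with the $L^1(\mu)$-distance in place of $\varrho$. For $x_i=i/n$, Theorems \ref{est} and \ref{post} and Corollaries \ref{bands}--\ref{logc} hold with $d$ an $L^p(\mu)$-distance, $1\le p\le\infty$.
\end{proposition}

In this model every log-concave prior has a log-concave posterior. So Corollary \ref{logc} applies to Gaussian process priors with any covariance kernel and with hyperparameters on a grid.

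\section{Proofs of remaining results}

\begin{proof}[Proof of Corollary \ref{bands}]
Take $K=\max(1,2K_0/\beta)$, $L=CK^{2+1/s_0}$ and
\[
\mathcal P_n=\{f\in\Sigma(s_0):{\Pr}_f(f\in C_n)\ge1-\beta\}.
\]
On $\Sigma(s)$ we have ${\Pr}_f(d(\hat f_n,f)>Kr_n(s))\le\beta/2$. Theorem \ref{est} therefore gives the bound on $\Lambda_s(\mathcal P_n)$ for large $n$. The bound on the diameter follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ggv}]
Apply Theorem \ref{post} with $K=(\log n)^t$. Then $L/T\to\infty$, so \eqref{range} holds for large $n$ and $\alpha^{c/T}\to0$. By the Borel--Cantelli lemma, $\Lambda_s$-almost every $f$ lies in only finitely many of the exceptional sets. For such $f$, \eqref{contr} gives coverage tending to one. Moreover $e^{-n^b}\le\alpha$ for large $n$, so $R_\alpha\le2Kr_n(s)$ on the event in \eqref{contr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
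The construction imitates the frozen phase of Derrida's random energy model \cite{Der}. Write $T=T_n$, $\alpha=\alpha_n$ and $\eps=(T/n)^{s/(2s+1)}$. By the entropy bound for H\"older balls \cite[Section 4.3]{GNbook}, there is a supremum-norm $\eps$-net $f_1,\dots,f_M\in\Sigma(s)$ with $M=\lceil\exp(C_2\eps^{-1/s})\rceil$, repeating points if necessary. Note that $T\log M\simeq n\eps^2$. Let $Z_1,\dots,Z_M$ be independent standard exponential variables, and give $f_i$ prior weight proportional to $Z_i^{-T}$.

Fix the data. Let $\mathcal L(g)=\prod_kg(X_k)$, and let $\lambda_i$ be proportional to $\mathcal L(f_i)^{1/T}$ with $\sum_i\lambda_i=1$. The posterior weights are proportional to $\Gamma_i^{-T}$, where the $\Gamma_i=Z_i/\lambda_i$ are independent exponential variables with rates $\lambda_i$. Their minimum $t$ is standard exponential.

Let $\beta=\alpha^{-1/T}$. Given $t$ and the index $i_0$ of the minimum, all other $\Gamma_i$ exceed $\beta t$ with probability at least $e^{-(\beta-1)t}$. Given this as well, each has a density bounded by $\lambda_i$ on $(\beta t,\infty)$. So the conditional mean of $\sum_{i\ne i_0}(t/\Gamma_i)^T$ is at most
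\[
\int_{\beta t}^\infty(t/x)^T\,dx=\frac{\alpha\beta t}{T-1}.
\]
If this sum is at most $\alpha$, then $f_{i_0}$ has posterior mass at least $1-\alpha$. By Markov's inequality, this happens with probability at least
\[
\int_0^\infty e^{-\beta t}\Bigl(1-\frac{\beta t}{T-1}\Bigr)dt=\frac{T-2}{T-1}\,\alpha^{1/T}.
\]
The smallest credible ball then has radius zero and consists of a net point. It misses $f$ for $\Lambda_s$-almost every $f$.

With probability at least $1-2/M$, all $Z_i$ lie in $[M^{-2},M]$. Averaging over $f$ and the data, we find a realization with this property whose average noncoverage is at least $\frac{T-2}{T-1}\alpha^{1/T}-2/M$. Let $\Pi_n$ be the corresponding prior. Each of its weights is at least $M^{-3T-1}$.

It remains to prove contraction. Let $f\in\Sigma(s)$ and $\|f-f_{i_1}\|_\infty\le\eps$. Then $E_f[\mathcal L(f)/\mathcal L(f_{i_1})]\le(1+2\eps^2)^n$, so $\mathcal L(f_{i_1})/\mathcal L(f)\ge e^{-3n\eps^2}$ with probability at least $1-e^{-n\eps^2}$. If $h(f_i,f)>C\eps$, then $E_f\sqrt{\mathcal L(f_i)/\mathcal L(f)}\le e^{-C^2n\eps^2/2}$. Hence, with probability at least $1-Me^{-C^2n\eps^2/4}$, all such $i$ satisfy $\mathcal L(f_i)/\mathcal L(f)\le e^{-C^2n\eps^2/2}$. On these two events their total posterior mass is at most
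\[
M^{3T+1}e^{(3-C^2/2)n\eps^2}.
\]
For $C$ large, this bound and both error probabilities tend to zero uniformly in $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{logc}]
Let $\mathcal B$ be the ball of radius $Kr_n(s)$ around $f$. Let $V$ be the uninflated credible ball of $Q$, with radius $R$. Suppose $Q(\mathcal B)\ge0.9$. The components with $\Pi_i(\mathcal B\mid X)<1/2$ have total weight at most $0.2$, and those with $\Pi_i(V\mid X)<2/3$ have total weight at most $0.15$. So some component $i$ satisfies both $\Pi_i(\mathcal B\mid X)\ge1/2$ and $\Pi_i(V\mid X)\ge2/3$.

Let $\alpha'=n^{-(b+1)T/c}$. By Borell's lemma, the credible radius of this component at level $1-\alpha'$, around the same centre, is at most $C'R\log(1/\alpha')$. For $C_b$ large, its credible ball inflated by $CT$ is therefore contained in $C_n^Q$. Apply Theorem \ref{post} with $\alpha'$ to each $\Pi_i$, and take a union bound.
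\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
Replace $f-1$ by $f-f_\circ$ in the definition of $v_k$, and omit the division by $f_u$ in $\xi$ and $\zeta_k$. Let $\Pn g$ stand for $n^{-1}\sum_ie_ig(x_i)$, where $e_i=Y_i-f_u(x_i)$. This variable is centred for fixed $g$, and the inequalities in \eqref{zeta} and \eqref{gprop} hold with $\mu$ in place of $P_u$.

The likelihood ratio in Lemma \ref{flow} becomes $\exp(-tn\Pn\xi-t^2n\int\xi^2d\mu/2)$, which obeys the same lower bound as before. So Lemmas \ref{flow} and \ref{fit} hold. In Section \ref{secest}, $\Pn\zeta_k$ is now normal with variance at most $D/n$, and the bounds on $ES$ are unchanged. The supremum $S$ is a $(G/\sqrt n)$-Lipschitz function of $(e_i)$, so Gaussian concentration replaces McDiarmid's inequality. This proves part (a).

For part (b), keep the reductions and Step 1 of Section \ref{secpost}, and put $\lambda=\ell/(2n\eps)$. We may assume $\Pi(\mathcal B)>0$. In the identity $E_u\int Q_Y(df)=1$, substitute $Y_i-\lambda g_f(x_i)$ for $Y_i$, separately for each $f$. This gives
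\[
1=E_u\int\frac{\exp\bigl(n\lambda\Pn g_f-\frac12n\lambda^2\int g_f^2\,d\mu\bigr)}{\int\exp\bigl(n\lambda\int g_f(f-f')\,d\mu\bigr)Q_Y(df')}\;Q_Y(df).
\]
We have $\int g_f^2\,d\mu\le G$. As in Step 4, $G\ell$ is small compared with $n\gamma\eps$, so $\lambda G\le\gamma$. On $\Omega$, for $f\in\mathcal G$, the numerator is therefore at least $e^{n\lambda\gamma/2}$. Since $|\int g_f(f-f')\,d\mu|\le d_*(f,f')$, the denominator is at most
\[
e^{n\lambda\delta}+2\alpha e^{2n\lambda\eps}\le3e^{n\lambda\gamma/4}
\]
if $\delta\le\gamma/4$. By \eqref{good}, ${\Pr}_u(\Omega)\le6e^{-n\lambda\gamma/4}=6\alpha^{\gamma/(8\eps)}$, which proves (b).

For $x_i=i/n$, repeat Section \ref{secred} without dividing by $f_\circ$. Since $2^j=o(n)$, the conditions on $\mu(I_k)$ and $\int|\chi_k|\,d\mu$ follow by comparing Riemann sums with integrals. The corollaries follow as before.
\end{proof}

\subsection{Auxiliary results}

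The following classical inequalities were used.

\emph{Concentration} \cite{BLM}. If a function $S$ of $n$ independent variables changes by at most $b$ when one variable is changed, then $\Pr(S\ge ES+x)\le\exp(-2x^2/(nb^2))$ (McDiarmid, and Hoeffding for sums). If $S$ is a $b$-Lipschitz function of a standard normal vector, then $\Pr(S\ge ES+x)\le\exp(-x^2/(2b^2))$.

\emph{Maclaurin's inequality} \cite[Theorem 52]{HLP}. For $y_1,\dots,y_k\ge0$ and $m\le k$, the average of $\prod_{i\in I}y_i$ over all $m$-element sets $I$ is at most $(k^{-1}\sum_iy_i)^m$.

\emph{Borell's lemma} \cite{Bor}. If $\nu$ is a log-concave Radon probability measure and $V$ is a symmetric convex Borel set with $\nu(V)\ge2/3$, then $\nu((tV)^c)\le2^{-(t+1)/2}$ for $t\ge1$.

\end{document}
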